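\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\SL}{\mathsf{SL}}
\newcommand*{\ehr}{\mathfrak{L}}
\newcommand*{\A}{\mathfrak{A}}
\newcommand*{\cG}{\mathcal{G}}
\newcommand*{\cN}{\mathcal{N}}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\cS}{\mathcal{S}}
\newcommand*{\saw}[1]{(\!(#1)\!)}
\renewcommand*{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmMain}{Theorem \ref{thm:Main}}
\newtheorem*{thmUndecidable}{Theorem \ref{thm:Undecidable}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Ehrhart coefficient functions of rational polygons]{Ehrhart coefficient functions of rational polygons: classification and undecidability}
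\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McAllister and Moriarity determined the possible periods of the constant and linear coefficient functions in the Ehrhart quasi-polynomial of a convex rational polygon. We determine the possible pairs of functions. Apart from integrality and a normalization, all constraints come from the boundary, and each pair occurs with every sufficiently large area that integrality allows. We then show that no algorithm decides whether a given pair occurs.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{polygon} is convex and two-dimensional and has its vertices in $\Q^2$. By Ehrhart's theorem, the number of lattice points in the $n$th dilate of a polygon $P$ is
\[
 \ehr_P(n)=c_{P,0}(n)+c_{P,1}(n)\,n+\A_P\,n^2\qquad(n\ge1),
\]
where $\A_P$ is the area and the \emph{coefficient functions} $c_{P,0},c_{P,1}\colon\Z\to\Q$ are periodic. Their least common period is the \emph{quasi-period} of $P$. It divides the \emph{denominator} of $P$, the least $d\ge1$ such that $dP$ has integral vertices. By Ehrhart--Macdonald reciprocity, $\ehr_P(-n)$ counts the lattice points in the interior of $nP$.

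Which quasi-polynomials arise in this way? Scott \cite{Sco76} answered this for integral polygons. For rational polygons, McAllister and Moriarity proved the following.

\begin{thm}[McAllister--Moriarity \cite{MM17}]\label{thm:MM}
For all $r,s\ge1$, some polygon $P$ has $c_{P,0}$ of minimum period $r$ and $c_{P,1}$ of minimum period $s$. For all $I\ge1$ and $b\in\{1,2\}$, some polygon of quasi-period $1$ has $I$ interior and $b$ boundary lattice points.
\end{thm}

The case of quasi-period $1$ has since been studied by Bohnert \cite{Boh24}, by McAllister and Williford \cite{MW25}, and by Lis \cite{Lis}, who showed that every $b\ge1$ occurs when $I\ge2$, while $b\le11$ when $I=1$. For larger quasi-periods there are partial classifications in denominator $2$ \cite{BS24,HHK24}, and results on periods in higher dimensions \cite{MR18}. The general problem of finding all coefficient functions was raised, and judged out of reach, in \cite{MM17}. Our first main result solves it.

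Write $\{x\}$ for the fractional part of $x$. Put $\saw{x}=\{x\}-\frac12$ for $x\notin\Z$ and $\saw x=0$ for $x\in\Z$. Let $\delta(x)$ be $1$ if the number or vector $x$ is integral, and $0$ otherwise. A \emph{boundary list} is any nonempty finite list of rational triples $(h_i,\alpha_i,\beta_i)$ with $\alpha_i<\beta_i$.

\begin{thm}[proved on p.~\pageref{proof:Main}]\label{thm:Main}
Periodic functions $c_0,c_1\colon\Z\to\Q$ are the coefficient functions of a polygon if and only if
\begin{enumerate}
\item[(i)] $c_0(0)=1$;
\item[(ii)] for some $A\in\Q$, the function $f(n)=c_0(n)+c_1(n)n+An^2$ maps $\Z$ to $\Z$;
\item[(iii)] some boundary list satisfies, for all $n$,
\begin{align}
 c_1(n)&=\sum_i(\beta_i-\alpha_i)\bigl(\tfrac12-\{nh_i\}\bigr),\label{eq:linear}\\
 c_0(n)-c_0(-n)&=\sum_i\delta(nh_i)\bigl(\saw{n\alpha_i}-\saw{n\beta_i}\bigr).\label{eq:odd}
\end{align}
\end{enumerate}
In that case, $f$ is the Ehrhart quasi-polynomial of a polygon for all but finitely many of the positive numbers $A$ satisfying \textup{(ii)}.
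\end{thm}

For an actual polygon, the triples record the height and the endpoints of each edge in lattice coordinates adapted to that edge. The theorem says that neither convexity nor the closing up of the boundary restricts these data, and that the even part of $c_0$ is subject only to (i) and (ii). For example, the single triple $(1/s,0,2s)$ and the function $c_0(n)=\delta(n/r)$ give the first assertion of Theorem~\ref{thm:MM}.

We also find the worst-case order of growth of the area that is needed. Put $\|c_0\|=\max_n|c_0(n)|$.

\begin{thm}[proved on p.~\pageref{proof:Area}]\label{thm:Area}
For each boundary list and each $N\ge1$, there is a constant $C$ such that $f$ is the Ehrhart quasi-polynomial of a polygon whenever \textup{(i)--(iii)} hold with this list, $c_0$ has period $N$, and $A\ge C\|c_0\|^2$. If $12\mid N$ and some such $c_0$ exists, then the exponent $2$ cannot be lowered.
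\end{thm}

Theorem~\ref{thm:Main} is a parametrization, whereas Scott's theorem is a finite test. Our second main result shows that this difference is unavoidable. A periodic function is given to an algorithm by its values on one period.

\begin{thm}[proved on p.~\pageref{proof:Undecidable}]\label{thm:Undecidable}
No algorithm decides whether two given periodic functions $c_0,c_1\colon\Z\to\Q$ are the coefficient functions of a polygon.
\end{thm}

It follows that an Ehrhart quasi-polynomial can force an extreme quasi-period collapse: the least denominator of a polygon realizing it is not bounded by any computable function of the quasi-period (Corollary~\ref{cor:Collapse}).

Section~\ref{sec:Circuits} introduces formal polygons, called circuits, and moves that act on them. Section~\ref{sec:Convex} turns circuits into convex polygons. We prove Theorems~\ref{thm:Main} and~\ref{thm:Area} in Section~\ref{sec:Values} and Theorem~\ref{thm:Undecidable} in Section~\ref{sec:Undecidable}. Section~\ref{sec:Small} describes what remains open.

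\section{Circuits and skew unimodular transformations}\label{sec:Circuits}

As in \cite{MM17}, we move polygons by skew transformations, but we apply them to one edge at a time. To keep track of turning, we follow \cite{PRV00} and work in the preimage $G$ of $\SL_2(\Z)$ in the universal cover of $\SL_2(\R)$.

Write $x\wedge y=\det(x,y)$. An element $g\in G$ is a matrix with columns $u,w\in\Z^2$, $u\wedge w=1$, together with a choice $\theta(g)\in\R$ of the argument of $u$. Let $S$ and $T$ be the lifts of $\begin{psmallmatrix}0&-1\\1&0\end{psmallmatrix}$ and $\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$ with $\theta(S)=\pi/2$ and $\theta(T)=0$. Then $G=\langle S,T\mid S^2=(ST)^3\rangle$, and the central element $\zeta=S^4$ is a full turn. For a primitive vector $a$, put $U_a=gTg^{-1}$, where $g$ is any element with first column $a$. Thus $U_a(x)=x+(a\wedge x)a$. The $U_a$ generate $G$, since imposing $T=1$ kills the presentation.

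The next lemma describes the classical Dedekind--Rademacher cocycle. For the role of Dedekind sums in counting lattice points, see \cite{BR02,Esp23,Pom93}. Put $B(x)=\{x\}^2-\{x\}+\frac16$.

\begin{lem}\label{lem:Cocycle}
For $x\in\Q^2/\Z^2$, there is a unique $\Phi_x\colon G\times G\to\Q$ such that $\Phi_x(g,g'')=\Phi_x(g,g')+\Phi_x(g',g'')$ and, whenever $g$ has columns $u,w$,
\[
 \Phi_x(g,gS)=\saw{x\wedge u}\saw{x\wedge w}+\tfrac14\delta(x),\qquad
 \Phi_x(g,gT)=-\tfrac12B(x\wedge u).
\]
Moreover, $\Phi_{-x}=\Phi_x$, $\Phi_{\gamma x}(\gamma g,\gamma g')=\Phi_x(g,g')$, and $\Phi_x(g,g\zeta)=\delta(x)$.
\end{lem}

\begin{proof}
We must check that the prescribed values have equal sums along the words $S^2$ and $(ST)^3$. The first sum is $\frac12\delta(x)$. With $a=x\wedge u$, $b=-x\wedge w$, and $c=-a-b$, the second is $\frac34\delta(x)$ minus
\[
 \saw a\saw b+\saw b\saw c+\saw c\saw a+\tfrac12\bigl(B(a)+B(b)+B(c)\bigr).
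\]
If none of $a,b,c$ is an integer, this is $\frac12(\saw a+\saw b+\saw c)^2-\frac18=0$. It is also $0$ if exactly one is an integer, and it is $\frac14$ if all are. So the second sum is $\frac12\delta(x)$ too. The other claims follow from the defining formulas.
\end{proof}

Let $G_x$ be the stabilizer of $x\in\Q^2/\Z^2$. For $\gamma\in G_x$, the number $\phi_x(\gamma)=\Phi_x(g,\gamma g)$ is independent of $g$, and $\phi_x\colon G_x\to\Q$ is a homomorphism. We have
\begin{equation}\label{eq:skew}
 \phi_x(\zeta)=\delta(x),\qquad \phi_x(U_a^k)=-\tfrac k2B(a\wedge x)\quad\text{if }k(a\wedge x)\in\Z.
\end{equation}

\begin{defn}
A \emph{circuit} consists of vertices $x_1,\dots,x_{m+1}\in\Q^2/\Z^2$, elements $g_1,\dots,g_m,\eta\in G$, and positive rationals $\ell_1,\dots,\ell_m$, where $m\ge1$, such that
\[
 x_{i+1}=x_i+\ell_iu_i,\qquad x_{m+1}=\eta x_1 .
\]
Here $u_i,w_i$ are the columns of $g_i$. The $i$th \emph{edge} has vector $v_i=\ell_iu_i$ and angle $\theta(g_i)$. The boundary list of the circuit is given by $h_i\equiv x_i\wedge u_i$, $\alpha_i\equiv x_i\wedge w_i \pmod 1$ and $\beta_i=\alpha_i+\ell_i$. Its \emph{boundary functions} are the right sides of \eqref{eq:linear} and \eqref{eq:odd}. With $g_{m+1}=\eta g_1$, its \emph{even term} is
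\[
 e(n)=1-\phi_0(\eta)+\sum_{i=1}^m\Phi_{nx_{i+1}}(g_i,g_{i+1}).
\]
The circuit is \emph{convex} if $m\ge3$, $\eta=\zeta$, $\sum v_i=0$, and
\begin{equation}\label{eq:angles}
 \theta(g_1)<\dots<\theta(g_m)<\theta(g_1)+2\pi .
\end{equation}
\end{defn}

The edge vectors of a convex circuit, laid end to end from a lift of $x_1$, run counterclockwise around a polygon. Every polygon arises in this way.

\begin{lem}\label{lem:Count}
The coefficient functions of the polygon $P$ of a convex circuit satisfy \eqref{eq:linear} and \eqref{eq:odd} for the list of the circuit, and $\frac12(c_{P,0}(n)+c_{P,0}(-n))=e(n)$. In particular, $c_{P,0}(0)=1$.
\end{lem}

\begin{proof}
Refine the edge directions to a cycle $a_1,\dots,a_r$ of primitive vectors going once around the origin, with $a_j\wedge a_{j+1}=1$. Write $a_{j-1}+a_{j+1}=k_ja_j$ and $s_j=\max_{x\in P}x\wedge a_j$. On the corresponding smooth toric surface, with boundary curves $E_j$, the polygon $nP$ belongs to the nef $\Q$-divisor $H=\sum ns_jE_j$. The round-down of a nef $\Q$-divisor on a complete toric variety has no higher cohomology \cite[Theorem 9.3.5]{CLS}. Put $\psi_j=\frac12-\{ns_j\}$ and $K=-\sum E_j$. Riemann--Roch gives
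\[
 \ehr_P(n)=1+\tfrac12\lfloor H\rfloor\bigl(\lfloor H\rfloor-K\bigr)
 =1-\tfrac18K^2+\tfrac12\Bigl(H+\sum\psi_jE_j\Bigr)^2 .
\]
Here $H^2=2\A_Pn^2$ and $E_j^2=-k_j$, and $H\cdot E_j$ is the lattice length of the corresponding face of $nP$. This proves \eqref{eq:linear}. Since $K^2=12-r$, $\sum k_j=3r-12$, and $\psi_j^2=B(ns_j)+\frac1{12}$, it also gives
\[
 c_{P,0}(n)=\sum_j\psi_j\psi_{j+1}-\tfrac12\sum_jk_jB(ns_j).
\]
The $j$th and $(j+1)$st support lines meet at a vertex $x$ of $P$. The even part of $\psi_j\psi_{j+1}$ is therefore $\Phi_{nx}(g,gS)$, where $g$ has columns $a_j,a_{j+1}$. Also, $gST^{k_{j+1}}$ has columns $a_{j+1},a_{j+2}$. So the even part of $c_{P,0}$ is the sum of the values of $\Phi$ along a word that makes one full turn. Splitting the power of $T$ at each edge of $P$ into two factors, we can make this word pass through every $g_i$. These factors may be evaluated at either endpoint of the edge, so the sum is $e(n)$. At $n=0$ it is $\phi_0(\zeta)=1$.

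Finally, $\ehr_P(n)-\ehr_P(-n)$ counts the boundary lattice points of $nP$. If endpoints have weight $\frac12$, the $i$th edge contributes
\begin{equation}\label{eq:segment}
 \delta(nh_i)\bigl(n(\beta_i-\alpha_i)+\saw{n\alpha_i}-\saw{n\beta_i}\bigr).
\end{equation}
By \eqref{eq:linear}, $c_{P,1}(n)+c_{P,1}(-n)=\sum\delta(nh_i)(\beta_i-\alpha_i)$, and \eqref{eq:odd} follows.
\end{proof}

We use three moves on circuits. None changes the boundary functions, and their effects on $e$ follow from Lemma~\ref{lem:Cocycle} and \eqref{eq:skew}.
\begin{itemize}
\item \emph{Subdividing} an edge into two edges with the same $g_i$ leaves $e$ unchanged.
\item \emph{Twisting} edge $i$ replaces $g_i$ by $U_a^kg_i$, where $k(a\wedge x_i)$ and $k(a\wedge x_{i+1})$ are integers. It adds $k(a\wedge v_i)a$ to $v_i$, and it adds
$\frac k2\bigl(B(na\wedge x_{i+1})-B(na\wedge x_i)\bigr)$ to $e(n)$.
\item \emph{Bending} at $x_i$ by $\gamma\in G_{x_i}$, where $2\le i\le m+1$, multiplies $\eta$ and all $x_j,g_j$ with $j\ge i$ on the left by $\gamma$. It adds $\phi_{nx_i}(\gamma)-\phi_0(\gamma)$ to $e(n)$.
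\end{itemize}

\begin{lem}\label{lem:Steer}
Each of the following can be done without changing $e$.
\begin{enumerate}
\item[(a)] By twisting a given edge, we can make it arbitrarily long and move its angle into any given open interval of $\R$.
\item[(b)] By the three moves, we can arrange that $\eta=\zeta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $a\wedge v_i$ is a nonzero integer and $k$ is a multiple of the order of $x_i$, then twisting by $U_a^k$ is allowed and preserves $e$. As $k\to\pm\infty$, the edge becomes long, and its angle tends to the nearest argument of $\pm a$ on one side or the other. The directions of such $a$ are dense: take $a=ju_i\pm M^tw_i$, where $M\ge2$, $M\ell_i\in\Z$, $j\equiv1\pmod M$, and $t$ is large. So we can move the angle arbitrarily close to any number at distance less than $\pi$ from it. Now repeat.

(b) Given a primitive $a$, use (a) to make $|a\wedge v_1|>1$. The first edge then has an interior point $x$ with $a\wedge x\in\Z$. Subdivide there and bend by $U_a^{\pm1}$. This preserves $e$ by \eqref{eq:skew}, and it replaces $\eta$ by $U_a^{\pm1}\eta$. Since the $U_a$ generate $G$, we can reach $\zeta$.
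\end{proof}

\section{Constructing convex polygons}\label{sec:Convex}

We now show that every circuit can be made convex, with control over the area. Fix $N\ge1$, and put
\[
 \omega_j(n)=\tfrac N2\bigl(B(jn/N)-B(0)\bigr)\qquad(1\le j\le N/2).
\]
These functions are needed only for Theorem~\ref{thm:Area}. When $N=1$ there are none, and $R=1$ below.

\begin{prop}\label{prop:Convex}
For each circuit and each $N$, there is a constant $C$ with the following property. Given integers $t_j$, put $R=1+\sum|t_j|$. Then every number $A\ge CR^2$ in a certain coset of $\Z$ is the area of the polygon of a convex circuit that has the same boundary functions and has even term $e+\sum t_j\omega_j$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:Steer}(b), we may assume that $\eta=\zeta$. Implied constants depend only on the circuit and on $N$.

\emph{Ordering the edges.} Let $r=6+2\lfloor N/2\rfloor$. Choose primitive vectors $a_1,\dots,a_r$ with arguments $0\le\theta_1<\dots<\theta_r<2\pi$, among them the six \emph{hexagonal} vectors
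\[
 (1,0),\ (1,1),\ (0,1),\ (-1,0),\ (-1,-1),\ (0,-1).
\]
Assign the interval $[0,1]$ to each hexagonal vector. Assign the intervals $[0,j/N]$ and $[j/N,1]$, for $1\le j\le N/2$, to the other vectors, one to each.

Subdivide until there are at least $r$ edges. For $i\le r$, use Lemma~\ref{lem:Steer}(a) to put the angle of edge $i$ in $(\theta_i+\frac\pi4,\theta_i+\frac\pi2)$ and make $a_i\wedge v_i>2$. By subdividing, cut out of this edge a piece along which $a_i\wedge x$ runs through an integer translate of the assigned interval. Call this piece the $i$th \emph{slider}. If it is twisted by $U_{a_i}^k$, its angle tends to $\theta_i$ as $k\to\infty$.

Now apply Lemma~\ref{lem:Steer}(a) to all other edges, so that \eqref{eq:angles} would hold if the $i$th slider had angle $\theta_i$ for every $i$. There is then an integer $k_0$ such that \eqref{eq:angles} holds whenever all sliders are twisted with exponents at least $k_0$.

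\emph{Closing the boundary.} Twist the sliders for $[0,j/N]$ and $[j/N,1]$ with exponents $N(k_0+\max(t_j,0))$ and $N(k_0+\max(-t_j,0))$, respectively. This adds $t_j\omega_j$ to $e$. The sum of the edge vectors now has size $O(R)$, and it is integral because $x_{m+1}=x_1$. A hexagonal slider can be twisted with any integer exponent $k$. This adds $ka_i$ to its vector and preserves $e$. The hexagonal vectors sum to zero and include $(\pm1,0)$ and $(0,\pm1)$. So we can choose their exponents, at least $k_0$ and of size $O(R)$, to make the edge vectors sum to zero. The circuit is now convex, and its polygon has some area $A_0=O(R^2)$.

\emph{Adjusting the area.} Take integers $0\le z_1,z_2\le Y\le X$, and increase the six hexagonal exponents, in order, by
\[
 X-z_1,\quad z_1,\quad Y-z_1,\quad X-z_2,\quad z_2,\quad Y-z_2 .
\]
These are the lattice side lengths of an $X\times Y$ rectangle with two opposite corners cut off. The circuit thus remains convex, and the coefficient functions do not change. Expanding the area $\frac12\sum_{i<j}v_i\wedge v_j$, we get
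\begin{equation}\label{eq:area}
 A_0+XY+\lambda X+\lambda'Y+\sum_{i=1}^2\tfrac12(\mu_iz_i-z_i^2),
\end{equation}
with $\lambda,\lambda',\mu_1,\mu_2=O(R)$. All these areas are congruent modulo $1$, because $\ehr_P(1)$ is an integer. Hence $\lambda,\lambda'$ are integers and $\mu_1,\mu_2$ are odd integers.

Choose a prime $p\equiv1\pmod4$ with $4|\lambda|+1<p=O(R)$, and put $Y=p-\lambda$. The coefficient of $X$ in \eqref{eq:area} is then $p$. Let $A\in A_0+\Z$. Requiring \eqref{eq:area} to differ from $A$ by a multiple of $p$ is a congruence of the form
\[
 (2z_1-\mu_1)^2+(2z_2-\mu_2)^2\equiv c\pmod p .
\]
Since $-1$ is a square modulo $p$, it has at least $p-1$ solutions in $\{0,\dots,p-1\}^2$. At most $4|\lambda|$ of them have a coordinate exceeding $Y$, so one has $z_1,z_2\le Y$. For this solution, \eqref{eq:area} equals $A$ at an integer $X=(A+O(R^2))/p$. If $A\ge CR^2$ with $C$ large, then $X\ge Y$, as required.
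\end{proof}

\section{Values of coefficients of Ehrhart quasi-polynomials}\label{sec:Values}

The goal of this section is our classification, which we recall.

\begin{thmMain}
Periodic functions $c_0,c_1$ are the coefficient functions of a polygon if and only if \textup{(i)--(iii)} hold. In that case, all but finitely many positive $A$ satisfying \textup{(ii)} are areas of such polygons.
\end{thmMain}

We first find out how much a single bend can change the even term. Let $\cG_D$ be the group of even functions $g\colon\Z\to\Q$ of period $D$ such that $g(0)=0$ and $g(n)+\kappa n^2$ is integer-valued for some $\kappa\in\Q$. The following lemma is dual to the fact that Siegel functions generate the modular units on $Y^1(D)$. Its use of bounded denominators is due to Kubert and Lang \cite[Chapter 4]{KL81}, and we follow the simplified form of Streng \cite{Str}.

\begin{lem}\label{lem:Units}
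Let $x\in\Q^2/\Z^2$ have order $D\ge2$. Every $g\in\cG_D$ has the form $g(n)=\phi_{nx}(\gamma)-\phi_0(\gamma)$ with $\gamma\in G_x$.
\end{lem}

\begin{proof}
Since $G$ is transitive on the points of order $D$, we may take $x=(0,-1/D)$. Put $r=\lfloor D/2\rfloor$, and identify an even $D$-periodic function vanishing at $0$ with its values at $1,\dots,r$. The functions $\phi_{nx}(\gamma)-\phi_0(\gamma)$ form a subgroup $L\subset\Q^r$. It is finitely generated, because $G_x$ has finite index in $G$.

If $g\in\cG_D$, then comparing $n$ with $n+D$ shows that $2D\kappa$ and $D^2\kappa$ are integers. Modulo $1$, every such $\kappa$ is a multiple of $\kappa_0=(1-D)/(2D)$. If $a\wedge x\equiv1/D$, then $\gamma=U_a^D$ gives the function equal to $n(D-n)/(2D)$ for $0\le n\le D$, and adding $\kappa_0n^2$ makes it integer-valued. It therefore suffices to prove $\Z^r\subset L$. By duality, we must show that rationals $m_1,\dots,m_r$ satisfying
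\begin{equation}\label{eq:dual}
 \sum_{n=1}^rm_n\bigl(\phi_{nx}(\gamma)-\phi_0(\gamma)\bigr)\in\Z\qquad(\gamma\in G_x)
\end{equation}
are integers. Taking $\gamma=\zeta$ shows that $M=\sum m_n$ is an integer.

For a row vector $y\in\Q^2\setminus\Z^2$ and $\tau$ in the upper half-plane, put
\[
 \lambda_y(\tau)=\pi iB(y_1)\tau+\delta(y_1)\log|1-e^{2\pi iy_2}|
 +\sum_{\pm}\ \sum_{0<s\in\pm y_1+\Z}\log\bigl(1-e^{2\pi i(s\tau\pm y_2)}\bigr).
\]
Up to a root of unity, $\exp\lambda_y$ is a Siegel function. The classical transformation law \cite[Chapter VIII]{Sch74} states that
\[
 \lambda_y(\tau+1)=\lambda_{yT}(\tau)+\pi iB(y_1),\qquad
 \lambda_y(-1/\tau)=\lambda_{yS}(\tau)-2\pi i\saw{y_1}\saw{y_2}.
\]
Take $y=(n/D,0)$, which is the functional $v\mapsto nx\wedge v$. By induction on word length, $\lambda_y(\gamma\tau)=\lambda_{y\gamma}(\tau)-2\pi i\,\Phi_{nx}(1,\gamma)$ for all $\gamma\in G$. Hence, by \eqref{eq:dual}, the function $F=\exp\sum m_n\lambda_{(n/D,0)}$ satisfies
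\[
 F(\gamma\tau)=e^{-2\pi iM\phi_0(\gamma)}F(\tau)\qquad(\gamma\in G_x).
\]
The multiplier is a character of $\SL_2(\Z)$, so it is trivial on $\Gamma(12)$. A power of $F$ is a product of Siegel functions and their inverses. Thus $F$ and $1/F$ are modular functions for $\Gamma(12D)$ with poles only at cusps.

With $t=e^{2\pi i\tau/D}$, we have $F=t^c\prod_{k\ge1}(1-t^k)^{d_k}$ for certain rationals $c,d_k$. Here $d_k=m_k$ for $k<D/2$. Cusp forms on a principal congruence subgroup with rational Fourier coefficients have bounded denominators \cite[Theorem 3.52]{Shi71}. Apply this to $F^{\pm1}$ times a high power of the discriminant $\Delta$. It follows that $\prod(1-t^k)^{d_k}$ and its reciprocal have bounded denominators. Both have constant term $1$, so by Gauss's lemma both lie in $\Z[[t]]$. Induction on $k$ now gives $d_k\in\Z$. Thus $m_k\in\Z$ for $k<D/2$. If $D$ is even, then $m_{D/2}\in\Z$ as well, since $M\in\Z$.
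\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]\label{proof:Main}
Necessity follows from Lemma~\ref{lem:Count} and reciprocity. Conversely, assume (i)--(iii). We first build a circuit with the given boundary functions.

By \eqref{eq:segment}, the integer $f(n)-f(-n)$ counts the lattice points in the $n$th dilates of the segments $\{h_i\}\times[\alpha_i,\beta_i]$, with weight $\frac12$ on endpoints. So, for every $n$, an even number of endpoints have order dividing $n$ in $\Q^2/\Z^2$. By induction, each order occurs an even number of times.

Let $K\ge2$ be a common multiple of a period of $c_0$ and all denominators in the list. If $D$ is a high power of $K$, each interval $(\alpha_i,\beta_i)$ contains a reduced fraction with denominator $D$. Split each segment at such a point. Form the multigraph whose vertices are the orders of the endpoints and whose edges are the segments. It is connected and has even degrees, so it has an Euler tour from $D$ to $D$. Replacing $(h,\alpha,\beta)$ by $(h,-\beta,-\alpha)$ reverses an edge of this graph and preserves \eqref{eq:linear} and \eqref{eq:odd}. We may therefore assume that the tour traverses the segments in order, each from $\alpha_i$ to $\beta_i$.

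Start with any $x_1$ of order $D$. Since $G$ is transitive on the points of each order, we can successively choose $g_i$ with $(x_i\wedge u_i,x_i\wedge w_i)\equiv(h_i,\alpha_i)$ and put $x_{i+1}=x_i+(\beta_i-\alpha_i)u_i$. Finally, choose $\eta$ with $\eta x_1=x_{m+1}$. This is a circuit, and its even term has period $D$.

Proposition~\ref{prop:Convex} and Lemma~\ref{lem:Count} give a polygon $P$ such that $c_{P,1}=c_1$ and $g=c_0-c_{P,0}$ is even and $D$-periodic. By (i) and (ii), $g\in\cG_D$. By Lemma~\ref{lem:Units}, a bend of our circuit at $x_{m+1}$ adds $g$ to its even term. Apply Proposition~\ref{prop:Convex} to the bent circuit. We obtain polygons with coefficient functions $c_0,c_1$ and with every sufficiently large area in a coset of $\Z$. Evaluating at $n=1$ shows that this coset is the set of all $A$ satisfying (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Area}]\label{proof:Area}
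M\"obius inversion of the Fourier series of $B$ gives $\cos2\pi x=\pi^2\sum_{k\ge1}\mu(k)B(kx)/k^2$. A linear relation among the functions $B(jn/N)$, $0\le j\le N/2$, would thus give the same relation among the functions $\cos(2\pi jn/N)$. So the $\omega_j$ are linearly independent, and they generate a lattice $\Omega$ of full rank in $\Q^{\lfloor N/2\rfloor}$.

Any two of the functions $c_0$ in question differ by an element of $\cG_N\subset\frac1{2N}\Z^{\lfloor N/2\rfloor}$. They therefore lie in finitely many cosets of $\Omega$. Choose one of these functions in each coset, and realize it by a polygon using Theorem~\ref{thm:Main}. Every $c_0$ is a chosen function plus $\sum t_j\omega_j$, with $t_j=O(\|c_0\|)$. Proposition~\ref{prop:Convex} now gives the first claim.

For the second, let $g$ have period $12$, with $g(\pm3)=3$, $g(6)=12$, and all other values $0$. If $c_0$ satisfies (i)--(iii), so does $c_0+kg$ for every integer $k\ge1$, with the same list. Let $P$ have coefficient functions $c_0+kg$ and $c_1$, area $A$, and lattice width $w$. Choose lattice coordinates in which $P$ projects onto an interval $[y_0,y_1]$ of length $w$. Let $\lambda(y)$ be the length of the horizontal chord of the interior of $P$ at height $y$. Counting the interior lattice points of $nP$ row by row gives
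\[
 \sigma_n\coloneqq\sum_{j\in\Z}\lambda(j/n)=An+kg(n)/n+O(w+1)\qquad(1\le n\le6),
\]
uniformly in $k$ and $P$. Put $\Lambda(y)=\sum_{j\in\Z}\bigl(\lambda(j+y)+\lambda(j-y)\bigr)$. Up to $O(w+1)$, the numbers
\[
 \Lambda(0)=2\sigma_1,\qquad\Lambda(\tfrac14)=\sigma_4-\sigma_2,\qquad\Lambda(\tfrac12)=2\sigma_2-2\sigma_1
\]
equal $2A$, whereas $\Lambda(\frac16)=\sigma_6-\sigma_3-\sigma_2+\sigma_1$ and $\Lambda(\frac13)=\sigma_3-\sigma_1$ equal $2A+k$.

Each of the sets $\pm y_0+\Z$ and $\pm y_1+\Z$ meets at most one of the intervals $(-\frac16,\frac16)$, $(\frac16,\frac13)$, $(\frac13,\frac23)$. So $\Lambda$ is concave on the closure of one of the three. Comparing its midpoint with its endpoints gives $k=O(w+1)$. Every planar convex body satisfies $A\ge\frac38w^2$ \cite{FM74}. Hence, for large $k$, the area is at least a positive constant times $k^2$.
\end{proof}

We close this section by noting that (i) and (ii) can always be met if the boundary counts are integers. We write
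\begin{equation}\label{eq:b}
 b(n)=c_0(n)-c_0(-n)+n\bigl(c_1(n)+c_1(-n)\bigr).
\end{equation}

\begin{lem}\label{lem:Complete}
Suppose that $c_1$ and the odd periodic function $c_0(n)-c_0(-n)$ are prescribed, and that $b$ is integer-valued. Then one can compute a periodic $c_0$ with this odd part that satisfies \textup{(i)} and \textup{(ii)}.
\end{lem}

\begin{proof}
Take an even common period $N$ such that $Nc_1$ is integer-valued. Put $c_0(0)=1$ and $c_0(n)=-nc_1(n)$ for $1\le n\le N/2$. The odd part determines an $N$-periodic extension. With $A=0$, we have $f(n)=0$ and $f(-n)=-b(n)$ for $1\le n\le N/2$, and $f(n+N)-f(n)=Nc_1(n)$ for all $n$.
\end{proof}

\begin{cor}
The functions $c_{P,1}$ are exactly the nonempty positive rational combinations of the functions $\frac12-\{nh\}$ with $h\in\Q$.
\end{cor}

\begin{proof}
For each term $\ell(\frac12-\{nh\})$, list the triple $(h,0,\ell/2)$ twice. Then $b$ is integer-valued by \eqref{eq:segment}. Apply Lemma~\ref{lem:Complete} and Theorem~\ref{thm:Main}.
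\end{proof}

\section{Recognizing coefficient functions}\label{sec:Undecidable}

We turn to our second main result.

\begin{thmUndecidable}
No algorithm decides whether two given periodic functions $c_0,c_1\colon\Z\to\Q$ are the coefficient functions of a polygon.
\end{thmUndecidable}

We will express a special case of condition (iii) as a packing problem for step functions, and then encode a tiling problem in it.

Let $\cS$ be the space of even step functions $\R/\Z\to\Q$ with rational breakpoints, where the value at a breakpoint is the mean of the one-sided limits. Call $m\in\cS$ \emph{effective} if its other values are nonnegative integers. For $n\ge1$ and a prime $p$, put
\[
 \cN_m(n)=\sum_{j\bmod n}m(j/n),\qquad p^*m(x)=m(px),\qquad p_*m(z)=\sum_{px=z}m(x).
\]
Then $p_*p^*m=pm$ and $\cN_{p_*m}(n)=\cN_m(pn)$. If $p\nmid n$, then $\cN_{p^*m}(n)=\cN_m(n)$. Part (a) of the next lemma is a classical consequence of the nonvanishing of $L(1,\chi)$.

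\begin{lem}\label{lem:Sums}
Let $m\in\cS$.
\begin{enumerate}
\item[(a)] If $\cN_m(n)=0$ for all $n$, then $m=0$.
\item[(b)] We have $\cN_m(n)=0$ for all $n$ prime to $p$ if and only if $m=p^*\xi-\xi$ for some $\xi\in\cS$.
\end{enumerate}
\end{lem}

\begin{proof}
Either vanishing hypothesis gives $\int m=0$, since $\cN_m(n)/n$ is a Riemann sum.

(a) The Fourier series of $m$ converges to $m$ everywhere. It has the form $\sum_{k\ge1}F(k)\cos(2\pi kx)/k$, where $F$ is odd and has some period $N$. Thus $\cN_m(n)=\sum_kF(nk)/k$. Suppose that $F\ne0$, and let $d$ be the largest value of $\gcd(n,N)$ with $F(n)\ne0$. On the units $u$ modulo $N/d$, write $F(du)=\sum a_\chi\chi(u)$, a nonzero combination of odd characters. By maximality, $F(duk)=0$ unless $k$ is prime to $N/d$. So $0=\cN_m(du)=\sum a_\chi L(1,\chi)\chi(u)$ for every unit $u$. This contradicts $L(1,\chi)\ne0$.

(b) The ``if'' part is clear. For the converse, let the breakpoints of $m$ lie in $\frac1N\Z$. The elements of $\cS$ with mean zero and breakpoints in $\frac1N\Z$ form a finite-dimensional space, on which total variation is a norm. The operator $p_*$ preserves this space and does not increase the norm. Hence we can solve $p\xi-p_*\xi=p_*m$. Then $m'=m-(p^*\xi-\xi)$ satisfies $p_*m'=0$, so $\cN_{m'}(n)=0$ when $p\mid n$. The same holds when $p\nmid n$, and (a) gives $m'=0$.
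\end{proof}

A boundary list defines effective functions $m_q$ for $q\ge1$. Namely, $m_q$ is the multiplicity with which $\R/\Z$ is covered by the intervals $[q\alpha_i,q\beta_i]$ and $[-q\beta_i,-q\alpha_i]$, taken over all $i$ such that $h_i$ has denominator $q$. By \eqref{eq:segment}, equations \eqref{eq:linear} and \eqref{eq:odd} imply, for $n\ge1$,
\begin{equation}\label{eq:steps}
 c_1(n)+c_1(-n)=\sum_{q\mid n}\frac1{2q}\int m_q,\qquad
 b(n)=\frac12\sum_{q\mid n}\cN_{m_q}(n/q).
\end{equation}
Conversely, any finite family of effective functions $m_q$, not all zero, comes from a list whose heights $h_i$ have the form $1/q$. For that list, \eqref{eq:linear} reads
\begin{equation}\label{eq:c1}
 c_1(n)=\sum_q\Bigl(\frac12-\Bigl\{\frac nq\Bigr\}\Bigr)\frac1{2q}\int m_q ,
\end{equation}
and \eqref{eq:odd} is then equivalent to the formula for $b$ in \eqref{eq:steps}.

A \emph{packing problem} consists of a nonempty finite set $\cP$ of odd primes and effective functions $M$ and $w_p\ne0$ $(p\in\cP)$ such that $\cN_M$ and all $\cN_{w_p}$ take even integer values. A \emph{solution} is a family $\xi_p\in\cS$ such that
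\[
 \mu_p\coloneqq w_p+p^*\xi_p-\xi_p\ \text{ is effective for every $p$},\qquad\sum_pp_*\mu_p\le M .
\]

\begin{lem}\label{lem:Packing}
From a packing problem one can compute periodic functions $c_0,c_1$ that are the coefficient functions of a polygon if and only if the problem has a solution.
\end{lem}

\begin{proof}
Let $\Pi=\prod_{p\in\cP}p$. To any family $(\mu_p)$ in $\cS$, attach the functions $m_{\Pi/p}=\mu_p$ and $m_\Pi=M-\sum p_*\mu_p$, with all other $m_q=0$. For these, the second formula in \eqref{eq:steps} becomes
\begin{equation}\label{eq:cases}
 2b(n)=\begin{cases}
 \cN_M(k)&\text{if }n=k\Pi,\\
 \cN_{\mu_p}(k)&\text{if }n=k\Pi/p\text{ with }p\in\cP,\ p\nmid k,\\
 0&\text{otherwise.}\end{cases}
\end{equation}
Define $c_1$ and $b$ by \eqref{eq:c1} and \eqref{eq:cases}, taking $\mu_p=w_p$. Then $b$ is integer-valued. The function $c_0(n)-c_0(-n)$ prescribed by \eqref{eq:b} is a signed sum of terms as in \eqref{eq:odd}, so it is odd and periodic. Lemma~\ref{lem:Complete} supplies $c_0$. By Theorem~\ref{thm:Main}, it remains to show that (iii) holds exactly when there is a solution.

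For a solution, the attached $m_q$ are effective. They have the same integrals as those attached to $(w_p)$, and they give the same $b$ by Lemma~\ref{lem:Sums}(b). So (iii) holds.

Conversely, let $(m_q)$ come from a list satisfying (iii). The first formula in \eqref{eq:steps} determines every $\int m_q$, so $m_q=0$ unless $q$ is $\Pi$ or some $\Pi/p$. Put $\mu_p=m_{\Pi/p}$ and $M'=m_\Pi+\sum p_*\mu_p$. By \eqref{eq:cases}, $\cN_{M'}=\cN_M$, and $\cN_{\mu_p-w_p}(k)=0$ for $p\nmid k$. Lemma~\ref{lem:Sums} shows that $M'=M$ and that the $\mu_p$ come from a solution.
\end{proof}

Our tiling problem lives on the circle $O=\R_{>0}/7^{\Z}$, on which $\Z^2$ acts freely by $(i,j)\cdot t=3^i5^jt$. A \emph{labeling} is a map from $O$ to a finite set whose fibers are finite unions of arcs $[a,a')$ with rational endpoints. The next lemma uses a standard marker argument; compare \cite{GJKS}, which treats the analogous problem for the free part of the shift action of $\Z^2$.

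\begin{lem}\label{lem:Circle}
No algorithm decides, given a nonempty finite set $\Sigma$ and sets $F_3,F_5\subset\Sigma^2$, whether some labeling $\tau\colon O\to\Sigma$ satisfies $(\tau(t),\tau(rt))\notin F_r$ for all $t\in O$ and $r\in\{3,5\}$.
\end{lem}

\begin{proof}
Wang tiles are unit squares with colored sides, to be placed by translation so that adjacent sides match. It is undecidable whether a finite set of Wang tiles can tile some rectangle so that its whole boundary is white \cite[Section 3]{Yan14}. (The longer tiles used there can be cut into unit squares using new colors.) Call this a white rectangle.

A \emph{layer} assigns to each cell of $\Z^2$ either a blank or a tile carrying a bit, subject to three rules:
\begin{enumerate}
\item adjacent tiles match, and a side that faces a blank is white;
\item horizontally adjacent tiles carry different bits;
\item no $2\times2$ block contains exactly three tiles.
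\end{enumerate}
A \emph{stack} consists of $25$ layers such that every cell holds a tile in at least one of them. We claim that a white rectangle exists if and only if there is a labeling $\tau_0$ such that $(i,j)\mapsto\tau_0(3^i5^jt)$ is a stack for every $t$. The lemma follows by letting $\Sigma$ be the set of $2\times2$ blocks obeying the rules for stacks, and forbidding the pairs that overlap inconsistently. (If $\Sigma$ is empty, there is no white rectangle.)

Suppose that $\tau_0$ exists, and fix a layer that is not always blank. If it were never blank, its bit would be a step function invariant under the irrational rotation $t\mapsto9t$. The bit would then be constant, contrary to rule (2). So the layer is blank on an arc. Since $3$ and $5$ act as irrational rotations, every horizontal or vertical run of tiles is finite. By rule (3), the cells directly above a maximal horizontal run are either all blank or form another maximal run, and likewise below. These runs make up a rectangle bordered by blanks, which is white by rule (1).

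Conversely, a white rectangle yields a white $2n\times2n$ square for some $n$. Give each orbit the sup metric of $\Z^2$, with different orbits infinitely far apart. Partition $O$ into rational half-open arcs so short that distinct points of one arc are at distance more than $2n$. Process the arcs in turn. Mark each point of the current arc that is at distance at least $n$ from all points marked earlier. Give it the least number in $\{1,\dots,25\}$ not given to an earlier marked point within distance $2n$. Such a number exists, because a ball of radius $2n$ is covered by $25$ blocks of size $n\times n$, each containing at most one marked point.

For each marked point with number $k$, place the white square, with alternating bits, in layer $k$ on the cells $\{-n,\dots,n-1\}^2$ around that point. No $2\times2$ block meets two squares of one layer. Every point is at distance less than $n$ from a marked point, so it is covered. All sets in this construction are finite unions of rational half-open arcs, so we obtain the required $\tau_0$.
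\end{proof}

The final reduction builds a weighted graph in the spirit of the constraint graphs of Hearn and Demaine \cite{HD05}. Its nodes are intervals, and its arrows are multiplications by primes.

\begin{proof}[Proof of Theorem~\ref{thm:Undecidable}]\label{proof:Undecidable}
By Lemma~\ref{lem:Packing}, it suffices to turn an instance of Lemma~\ref{lem:Circle} into an equivalent packing problem. Identify $O$ with $I=[1,7)$. The conditions on $\tau$ amount to finitely many \emph{conflicts} $(\sigma,\sigma',J,r/r')$, each saying that no $t\in J$ has $\tau(t)=\sigma$ and $\tau(rt/r')=\sigma'$. Here $r\in\{3,5\}$, $r'\in\{1,7\}$, and $J$ and $rJ/r'$ are rational half-open subintervals of $I$. By subdividing, we assume that $\sup J\le2\inf J$.

\emph{The graph.} An \emph{arrow} is a pair $(X,p)$, where the \emph{tail} $X$ is a node, the \emph{label} $p$ is a prime, and $pX$ lies in a node. The \emph{root} node is $I$. For $\sigma\in\Sigma$, choose primes $p_\sigma$ that exceed both $14$ and twice the number of conflicts, each more than $7$ times the square of the one before. Introduce the \emph{letter} nodes $I/p_\sigma$ and the arrows $(I/p_\sigma,p_\sigma)$.

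For each conflict in turn, choose new primes $\ell,\ell'$ and form two paths:
\begin{itemize}
\item divide $J/p_\sigma$ successively by $\ell,\ r',\ p_{\sigma'},\ \ell'$, omitting $r'$ if it is $1$;
\item divide $rJ/(r'p_{\sigma'})$ successively by $\ell',\ r,\ p_\sigma,\ \ell$.
\end{itemize}
Each quotient becomes a node, with an arrow labeled by the divisor just used. The two paths end in the same interval, the \emph{conflict} node, which is thus the tail of two arrows. If $\ell$ and then $\ell'$ are chosen large enough at each stage, then
\begin{itemize}
\item[$(*)$] the nodes are pairwise disjoint, and $X/p$ meets no node if $(X,p)$ is an arrow.
\end{itemize}
Indeed, the new intervals in $(*)$ lie at the scales $1/\ell$, $1/\ell^2$, $1/\ell'$, $1/(\ell\ell')$, $1/(\ell^2\ell')$, $1/\ell'^2$, and $1/(\ell\ell'^2)$. These are separated from each other and from all earlier intervals. Two distinct intervals at the same scale are dilates of $J$ whose ratio is at least $2$, so they are disjoint. Since $(*)$ can be tested, suitable primes can be computed.

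Let $\cP$ be the set of labels, and put $\varepsilon=1/(4\max\cP)$. Multiply all nodes by an integer that clears the denominators of their endpoints. Then divide them by a prime $E$ so large that they lie in $(0,\varepsilon)$. We keep the same names for the rescaled intervals. Let $V\subset\R/\Z$ be the union of the nodes and their negatives. Let $W_p$ be the union of the tails of the arrows labeled $p$ and their negatives, and let $w_p\in\cS$ be its indicator. Let $M\in\cS$ vanish off $V$ and equal
\[
 \begin{cases}|\Sigma|-1&\text{on the root},\\
 \ell+\ell'-1&\text{on a conflict node},\\
 p&\text{on any other node, where $p$ labels its outgoing arrow}.\end{cases}
\]
Both endpoints of every node have denominator exactly $E$, so $\cN_M$ and the $\cN_{w_p}$ take even values. We have defined a packing problem. To avoid breakpoints, we evaluate functions only at irrational points from now on.

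\emph{Solutions are Boolean.} Let $(\xi_p)$ be a solution. We claim that, after subtracting a constant, $\xi_p$ takes values in $\{0,1\}$ and vanishes off $W_p$.

For $z\in[0,1]$, put $z'=(z+\frac{p-1}2)/p$. Then $pz'\equiv z$, and $z'\in[\frac13,\frac23]$ lies outside $V$. Hence
\begin{equation}\label{eq:preimage}
 \mu_p(z')=\xi_p(z)-\xi_p(z').
\end{equation}
If $z\notin V$, then $\mu_p(z')\le M(z)=0$, so $\xi_p(z)=\xi_p(z')$. The iterates of $z\mapsto z'$ converge to $\frac12$, near which the even function $\xi_p$ is constant. So $\xi_p$ is constant off $V$, and we normalize this constant to $0$. Now \eqref{eq:preimage} shows that $\xi_p$ takes nonnegative integer values.

Since $\mu_p\ge0$, we have $\xi_p(x)\le w_p(x)+\xi_p(px)$. To prove the claim, it suffices to show that $\xi_p(px)=0$ when $x$ lies in a node. Suppose not, and let $k\ge1$ be maximal such that $\xi_p$ is positive at $px,\dots,p^kx$. This $k$ exists because the orbit of $x$ eventually enters $[\varepsilon,\frac14)$, which misses $V$. Then $0<\xi_p(p^kx)\le w_p(p^kx)$, so $p^kx$ lies in the tail of an arrow labeled $p$. But $p^{k-1}x$ lies in a node, contrary to $(*)$. This proves the claim. Conversely, any $\xi_p$ of this form makes $\mu_p$ effective.

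\emph{The constraints.} Call an arrow $(X,p)$ \emph{active} at $x\in X$ if $\xi_p(x)=1$. We have $p_*\mu_p=p\xi_p+p_*(w_p-\xi_p)$. So the arrow contributes $p$ to $\sum p_*\mu_p$ at $x$ if it is active, and it contributes $1$ at $px$ if it is not. At most $p$ arrows enter a node whose outgoing arrow has label $p$. The inequality $\sum p_*\mu_p\le M$ therefore says exactly that, at every point,
\begin{itemize}
\item some arrow entering the root is active;
\item if the arrow leaving a node is active, then so are all arrows entering it;
\item the two arrows leaving a conflict node are not both active.
\end{itemize}

Given a solution, let $\tau(t)$ be the first $\sigma$ whose letter arrow is active at $t/p_\sigma$, and extend $\tau$ to a labeling by right continuity. If a conflict were violated, both of its paths would be active all the way to a common point of the conflict node, which is impossible. Conversely, given a labeling that avoids all conflicts, make the letter arrow of $\sigma$ active at $t/p_\sigma$ exactly when $\tau(t)=\sigma$, and copy this state along each path. The three constraints then hold, so we have a solution.
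\end{proof}

\begin{cor}\label{cor:Collapse}
There is no computable function $F$ such that every Ehrhart quasi-polynomial of a polygon of quasi-period $N$ is attained by a polygon of denominator at most $F(N)$. Nor is there an algorithm that, given $N$, describes the Ehrhart quasi-polynomials $f$ of polygons of quasi-period $N$ by a finite Boolean combination of integer polynomial inequalities and congruences in $f(1),\dots,f(3N)$.
\end{cor}

\begin{proof}
Conditions (i) and (ii) are decidable, and $c_0,c_1$ determine $N$. If $F$ existed, it would suffice to test (iii) on lists with $h_i,\alpha_i\in[0,1)$, with denominators at most $F(N)$, and with $\sum(\beta_i-\alpha_i)=2c_1(0)$. There are finitely many of these. If the algorithm existed, we could substitute $f(n)+kn^2$ into its output and decide whether the resulting condition on the single integer $k$ can be satisfied. Either case contradicts Theorem~\ref{thm:Undecidable}.
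\end{proof}

\section{Polygons of small area}\label{sec:Small}

For each pair of coefficient functions, Theorem~\ref{thm:Main} leaves finitely many areas undetermined. The areas that fail need not form an initial segment. For $c_0=1$ and $c_1=6$, the results of Lis \cite{Lis} show that the areas $5,7,8,9,\dots$ occur and that $6$ does not.

Corollary~\ref{cor:Collapse} rules out an effective analogue of Scott's inequalities for all quasi-periods. However, we do not know whether one can decide if a single quasi-polynomial, with its leading coefficient given, comes from a polygon. Theorem~\ref{thm:Undecidable} does not settle this, because the constant in Theorem~\ref{thm:Area} depends on the boundary list. If this problem is decidable, then the least area of a polygon with given coefficient functions has no computable upper bound.

\end{document}
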